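\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\zz}{{\mathfrak z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\pf}{{\sc Proof:} }
\newcommand{\ende}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}{\bf Pro-$p$ Iwahori-Hecke modules as Galois representations,\\ beyond the supersingular blocks}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract} Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $\HH$ be the pro-$p$ Iwahori-Hecke algebra of ${\rm GL}_n(F)$ over $\overline{\mathbb F}_p$. We construct an exact, dimension preserving functor $V$ from all finite dimensional $\HH$-modules to representations of the absolute Galois group of $F$. Like Grosse-Kl\"onne's functors, it matches simple supersingular modules of dimension $n$ with irreducible representations of dimension $n$. We determine exactly the blocks on which $V$ is fully faithful: they are all blocks except two explicit families of principal series blocks. Away from the blocks of the twists of the trivial character, $V(M)$ determines $M$. Moreover, $V$ is fully faithful on the sum of all blocks whose supersingular support does not end with a factor ${\rm GL}_1$. For $F={\mathbb Q}_p$ we prove the last statement also for Grosse-Kl\"onne's original functor, with arbitrary torsion coefficients.
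\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field ${\mathbb F}_q$ of characteristic $p$. Let $n=d+1\ge2$, and let $\HH=\HH_n$ be the pro-$p$ Iwahori-Hecke algebra of ${\rm GL}_n(F)$ over $k=\overline{\mathbb F}_q$. Simple supersingular $\HH$-modules of dimension $n$ and irreducible $n$-dimensional representations of the absolute Galois group $\Gal_F$ were first compared by counting, in work of Vign\'eras \cite{vig} and Ollivier \cite{oll}. For $F={\mathbb Q}_p$, Grosse-Kl\"onne \cite{gk1} extended Colmez' functor \cite{col} to an exact functor on Hecke modules and proved that it induces a bijection between these two sets (\cite{gk1} Theorem 8.8). In \cite{gk2} he went further: for every finite extension $F$ of ${\mathbb Q}_p$ he constructed an exact and fully faithful functor from supersingular modules to $\Gal_F$-representations.

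Much less is known for modules which are not supersingular. The functor of \cite{gk1} may lower their dimension, and \cite{gk1} section 8.3 describes its values on reduced standard modules up to a filtration. P\'epin and Schmidt \cite{ps} for $n=2$, and Schmidt \cite{sch} for general $n$ under genericity assumptions, attach semisimple Galois parameters to central characters of $\HH$. These results do not concern morphisms or extensions. In this paper we define a functor on all modules and decide, for every block, whether it is fully faithful there.

The algebra $\HH$ is generated by the finite torus, by the operator $T$ of one simple reflection and by a rotation $U$. In section \ref{fun} we write down a polynomial $R(t)\in\HH[t]$ with $R(0)=T$, and we use $R(t)U$ as the matrix of a Frobenius on $M((t))$. This gives an exact functor $M\mapsto V(M)$ to $\Gal_F$-representations with $\dim V(M)=\dim M$, for $F$ of either characteristic. It induces a bijection between simple supersingular modules and irreducible representations of dimension $n$ (Proposition \ref{bij}).

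By a {\it block} we mean the category $\Mod(\zz)$ of finite dimensional modules with generalized central character $\zz$. Each block contains a parabolically induced module $I(\sigma_1\otimes\cdots\otimes\sigma_r)$, where $\sigma_c$ is a simple supersingular $\HH_{n_c}$-module and $n=n_1+\cdots+n_r$. If $n_c=1$ we call $\sigma_c$ a {\it character}. It is then a smooth character of $F^{\times}$, given by a pair $(x,z)\in{\mathbb Z}/(q-1)\times k^{\times}$. Let $m(\zz)$ be the length of the maximal string of equal characters at the end of $(\sigma_1,\ldots,\sigma_r)$, and put $m(\zz)=1$ if $n_r\ge2$. Thus $m(\zz)=n$ precisely for the blocks of the twists of the trivial character.\\

{\bf Theorem \ref{hom}:} {\it Let $M\in\Mod(\zz)$ and $M'\in\Mod(\zz')$ with $m(\zz)=m(\zz')<n$. Then
$$\Hom_{\Gal_F}(V(M),V(M'))=\Hom_{\HH}(M,M')\oplus{\mathcal R}(M,M').$$}

The space ${\mathcal R}(M,M')$ is given by the explicit linear equation (\ref{ray}). It vanishes unless the last factor of $\zz$ and the first factor of $\zz'$ are characters in a specific relation.\\

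{\bf Theorem \ref{main}:} {\it (a) $V$ is fully faithful on the sum of all blocks with $n_r\ge2$.

(b) $V$ is fully faithful on $\Mod(\zz)$ if and only if neither of the following holds:

\quad {\rm (E1)} $r=n$ and $\sigma_1=\cdots=\sigma_n$;

\quad {\rm (E2)} $n_1=n_r=1$, and $\sigma_1=(x,z)$, $\sigma_r=(x+1,z)$ for some $x$ and $z$.

(c) Suppose that $M$ and $M'$ have no component in a block of type {\rm (E1)}. If $V(M)\cong V(M')$, then $M\cong M'$. If $M$ is indecomposable, then so is $V(M)$.}\\

The supersingular blocks are those with $r=1$, so they are covered by (a). No restriction on $p$, $q$ or $n$ is needed. The same method applies to the functor of \cite{gk1} itself, and not only in characteristic $p$.\\

{\bf Theorem \ref{qp}:} {\it Let $F={\mathbb Q}_p$ and let ${\mathfrak o}$ be the ring of integers of a finite extension of ${\mathbb Q}_p$. Grosse-Kl\"onne's functor is fully faithful and preserves lengths on the category of Hecke modules of finite length over ${\mathfrak o}$ whose simple subquotients belong to blocks with $n_r\ge2$.}\\

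The paper is organized as follows. Section \ref{heck} collects the facts about $\HH$ which we use, and section \ref{fun} constructs $V$. The constant term of a morphism of $\varphi$-modules satisfies a linear congruence. We iterate it $d$ times and are led, in section \ref{chain}, to an abelian category of {\it chains}. There we also settle the supersingular case by a short direct argument. In section \ref{ind} we write the chain of an induced module as an explicit extension, and we study the linear system which expresses compatibility with its class. The key point (Proposition \ref{key}) is that a non-zero solution forces a coincidence between two characters in the supersingular supports. Section \ref{weak} deduces that constant terms are $\HH$-linear. Sections \ref{full} and \ref{gl} contain the proofs of the theorems.\\

{\bf Remarks:} (a) The functor $V$ is defined over every finite subfield $k_0\supset{\mathbb F}_q$ of $k$, and the statements on full faithfulness descend to $k_0$. Over $k_0$ the algebra $\HH$ has twice as many one dimensional modules as $\Gal_F$. So no dimension preserving functor is fully faithful on all modules over $k_0$.

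(b) The formula for $R$ is modelled on the relations in \cite{gk1} Lemmas 2.5 and 2.6 and on the construction of \cite{gk2}. For $p$-adic $F$ we use the Kummer tower, whereas those papers use the cyclotomic and Lubin-Tate towers, and we do not assert that the functors are isomorphic. Chains are a variant of the filtered modules of Fontaine and Laffaille \cite{fl} and of Breuil \cite{br}. The term ${\mathcal R}$ reflects the phenomenon ${\mathbb Z}/p\to\mu_p$ at Raynaud's ramification bound \cite{ray}.

(c) We do not compute the morphisms between blocks with $m(\zz)\ne m(\zz')$, nor the essential image of $V$.\\

{\it Notations:} Let $\varpi$ be a uniformizer of $F$. Put $N=q-1$ and $v=t^N$. We write $k[[t]]$ for $k\otimes_{{\mathbb F}_q}{\mathbb F}_q[[t]]$, and similarly for $k((t))$. Modules over $k$-algebras are finite dimensional, hence defined over a finite field, and all limits are taken over such a field. {\it Graded} means ${\mathbb Z}/N$-graded, $t$ has degree $1$, and a graded map has degree $0$. For a matrix $g$ over $k((t))$ and a matrix $g_0$ over $k$,
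$$g\equiv g_0\quad\mbox{means that $g$ has no pole and $g(0)=g_0$.}$$
A prime on an operator indicates that it acts on the object bearing a prime.

\section{Pro-$p$ Iwahori-Hecke modules}
\label{heck}

We follow the conventions of \cite{gk1}. Let $s$ be the permutation matrix of the transposition $(n-1,n)$, and let $u=\left(\begin{smallmatrix}0&1_d\\ \varpi&0\end{smallmatrix}\right)$. Put $T=T_s$, $U=T_{u^{-1}}$ and $T_i=U^{i-1}TU^{1-i}$. For a {\it weight} $\lambda\in({\mathbb Z}/N)^n$ let $e_{\lambda}$ be the idempotent on which the Hecke operator of ${\rm diag}(x_1,\ldots,x_n)$, $x_i\in{\mathbb F}_q^{\times}$, acts as $\prod_ix_i^{\lambda_{n+1-i}}$. We regard functions of $\lambda$ as elements of $\HH$, and we read the indices of $T_i$ and $\lambda_i$ modulo $n$. Let $e_i$ be the sum of the $e_{\lambda}$ with $\lambda_i=\lambda_{i+1}$.

The relations in $\HH$ are as follows \cite{vig}. The element $Z=U^n$ is central. The unit $U$ carries the weight $\lambda$ to $(\lambda_n,\lambda_1,\ldots,\lambda_{n-1})$, and $T_i$ interchanges $\lambda_i$ and $\lambda_{i+1}$. The $T_i$ satisfy the affine braid relations (none if $n=2$), and
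$$T_i^2=-(-1)^{\lambda_i}e_iT_i.$$
We obtain orthogonal idempotents $E_{i,0},\ldots,E_{i,N}$ with sum $1$ by putting
$$E_{i,0}=-(-1)^{\lambda_i}e_iT_i,\qquad E_{i,N}=e_i-E_{i,0},\qquad E_{i,\kappa}=\sum_{\lambda_{i+1}-\lambda_i=\kappa}e_{\lambda}\quad(0<\kappa<N).$$
Write $E_{\kappa}=E_{1,\kappa}$ and $X=(1-e_1)T$. Then $X^2=0$.

Let $\HH_{\rm aff}$ be the subalgebra generated by the $e_{\lambda}$ and the $T_i$. A character of $\HH_{\rm aff}$ has a weight $\lambda$ and {\it digits} $\kappa_i\in[0,N]$, defined by $E_{i,\kappa_i}\mapsto1$. It is determined by $(\lambda_1,\kappa_1,\ldots,\kappa_n)$, and the only constraint on this tuple is that $N$ divides $\sum_i\kappa_i$. It is {\it supersingular} if its digits are neither all $0$ nor all $N$. A module is supersingular if its composition factors over $\HH_{\rm aff}$ are supersingular characters. The simple supersingular modules are those with a basis $y,Uy,\ldots,U^{l-1}y$ of eigenvectors for pairwise distinct supersingular characters, on which $U^l$ acts by a scalar \cite{vig}, \cite{oll}, \cite{oll2}.

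The algebra $\HH_1$ is generated by the $e_{\lambda}$ and $U^{\pm1}$. All its modules count as supersingular. We write $(x,z)$ for its character of weight $x$ with $U\mapsto z$.\\

Let $n=a+b$ with $a,b\ge1$. Let $M_0$ be a module over $\HH_a\otimes\HH_b$, and let $U_1$, $U_2$ be the rotations of the two factors. Parabolic induction \cite{vig5}, written in terms of the double cosets of the parabolic subgroup and the Iwahori subgroup, is
$$I(M_0)=\bigoplus_w[w]\otimes M_0.$$
Here $w$ runs through the words with $a$ letters $1$ and $b$ letters $2$, and the action is the following.

--- The weights of the two factors are shuffled according to $w$.

--- If $i<n$ and $w_i=w_{i+1}=c$, then $T_i$ acts by the operator $T_l$ of the $c$-th factor, where $w_i$ is the $l$-th letter $c$ of $w$.

--- If $i<n$ and $(w_i,w_{i+1})=(2,1)$, then $T_i$ interchanges these two letters and is the identity on $M_0$. The quadratic relation then gives the action for $(w_i,w_{i+1})=(1,2)$.

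--- $U$ moves the last letter $c$ of $w$ to the front and acts by $U_c$ on $M_0$.

The functor $I$ is exact and transitive. Every simple module is a subquotient of some $I(\sigma_1\otimes\cdots\otimes\sigma_r)$ with $\sigma_c$ simple supersingular over $\HH_{n_c}$. Its central character $\zz$ is equivalent to the sequence of the $n_c$ together with the central characters of the $\sigma_c$. For these facts see \cite{oll}, \cite{abe}, \cite{abe2} section 3, and the description of the centre in \cite{sch}.\\

{\bf Definition:} A {\it run} of $\zz$ is either a single $\sigma_c$ with $n_c\ge2$ or a maximal string of consecutive equal characters. A {\it cut} of $\zz$ is a number $a=n_1+\cdots+n_c<n$ such that $\sigma_c$ ends a run. It splits $\zz$ into central characters $\zz_1$ of $\HH_a$ and $\zz_2$ of $\HH_{n-a}$. The number $m(\zz)$ is the number of factors in the last run.

\begin{pro}\label{cut} If $a$ is a cut of $\zz$, then every $M\in\Mod(\zz)$ is isomorphic to $I(M_0)$ for a module $M_0$ whose simple subquotients are of the form $M_1\otimes M_2$ with $M_i\in\Mod(\zz_i)$.
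\end{pro}

\pf By Abe's classification (\cite{abe}, in the form given in \cite{ahv}), the simple objects of $\Mod(\zz)$ are induced from the Levi subgroup whose blocks are the runs. By transitivity this proves the claim for simple $M$. The functor $I$ is fully faithful \cite{hv}. Its right adjoint $I'$ takes the summand on which a certain element of $\HH$ is invertible \cite{vig5}, so it is exact on finite dimensional modules. The counit $II'(M)\to M$ is bijective for simple $M\in\Mod(\zz)$, hence for all $M\in\Mod(\zz)$. Take $M_0=I'(M)$.\ende

\section{The functor $V$}
\label{fun}

Fix any function $\epsilon:({\mathbb Z}/N)^2\to{\mathbb F}_q^{\times}$ with
\begin{gather}\epsilon(x,x)=(-1)^x,\qquad\epsilon(x,y)\epsilon(y,x)=-1\quad\mbox{for }x\ne y,\label{eps}\end{gather}
and write $\epsilon$ also for $\epsilon(\lambda_1,\lambda_2)\in\HH$. Put
$$R=T+\epsilon\sum_{\kappa=1}^Nt^{\kappa}E_{\kappa}=X+\Delta,\qquad\Delta=-\epsilon E_0+\epsilon\sum_{\kappa=1}^Nt^{\kappa}E_{\kappa}.$$
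By (\ref{eps}) we have $\Delta X=-Xv\Delta^{-1}$, and hence
\begin{gather}vR^{-1}=X+v\Delta^{-1}\in\HH[t].\label{inv}\end{gather}
We define
$$\Lambda=RU,\qquad\Phi=\Lambda(0)=TU,\qquad\Psi=(v\Lambda^{-1})(0)=U^{-1}(T+\epsilon e_1).$$
Grade an $\HH$-module $M$ by $\lambda_1$. The operator $U$ carries this grading to the grading by $\lambda_2$, and $R$ carries it back. Thus $\Lambda$ is graded, and
$$\varphi(y(t))=\Lambda(t)\,y(t^q)$$
makes the degree $0$ part $D(M)$ of $M((t))$ an \'etale $\varphi$-module over $k((v))$ of rank $\dim M$. Fontaine's equivalence \cite{fon} turns it into a representation
$$V(M)=\big(D(M)\otimes_{{\mathbb F}_q((v))}{\mathbb F}_q((v))^{\rm sep}\big)^{\varphi=1}$$
of $\Gal_{{\mathbb F}_q((v))}$. If $F$ has characteristic $p$, this group is $\Gal_F$, by $v=\varpi$. If $F$ has characteristic $0$, the theory of the field of norms identifies it with $\Gal_{F_{\infty}}$, where $F_{\infty}=F(\varpi^{1/p^{\infty}})$.

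\begin{pro} In characteristic $0$ the action on $V(M)$ extends functorially to $\Gal_F$. In either characteristic $V$ is exact and preserves dimensions, and $\Hom_{\Gal_F}(V(M),V(M'))$ is the space of graded $f\in\Hom_k(M,M')((t))$ with
\begin{gather}f(t)\Lambda=\Lambda'f(t^q).\label{phi}\end{gather}
\end{pro}

\pf Only characteristic $0$ needs an argument, and we may work over a finite coefficient field. Put $L=F(\varpi^{1/N})$. It is Galois over $F$, and $L_{\infty}=LF_{\infty}$ is a Kummer tower of $L$ with field of norms ${\mathbb F}_q((t))$. Let $q=p^e$, and form the sum of the pull backs of $M[[t]]$ under the $p^i$-Frobenius of ${\mathbb F}_q[[t]]$, for $0\le i<e$. It carries a $p$-Frobenius whose linearization is the identity on $e-1$ summands and $\Lambda$ on the remaining one. By (\ref{inv}) the cokernel is killed by $t^N$, and $N$ is at most the absolute ramification index of $L$. So this is a torsion Breuil-Kisin module of height $\le1$ for $L$.

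Such a module comes from a finite flat group scheme over ${\mathcal O}_L$, compatibly with the $\Gal_{L_{\infty}}$-representations. Moreover, restriction to $\Gal_{L_{\infty}}$ is fully faithful on finite flat $\Gal_L$-representations. See \cite{kis} and \cite{br} Theorem 3.4.3 for $p>2$, and \cite{kim} for all $p$. Thus $V(M)|_{\Gal_{L_{\infty}}}$ extends to a $\Gal_L$-representation $\rho$ with finite flat dual, and all $\Gal_{L_{\infty}}$-maps between representations with finite flat dual are $\Gal_L$-maps. This applies to the scalars, to all $\Gal_{F_{\infty}}$-maps $V(M)\to V(M')$, and to the action of $g\in\Gal_{F_{\infty}}$ viewed as a map from $\rho$ to its conjugate by $g$. Therefore the two actions merge into an action of $\Gal_F=\Gal_L\cdot\Gal_{F_{\infty}}$, with the same morphisms as over $F_{\infty}$.\ende

The following computation is that of \cite{gk1} section 8.1, in our normalization.

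\begin{pro}\label{bij} $V$ induces a bijection between the isomorphism classes of simple supersingular modules of dimension $n$ and those of irreducible $\Gal_F$-representations of dimension $n$.
\end{pro}

\pf Let $M$ have the basis $y,Uy,\ldots,U^dy$, where $y$ is an eigenvector for a supersingular character $\chi$, and let $Z$ act by $z\in k^{\times}$. Let $x\in[0,N-1]$ be the degree of $y$, and let $k_i$ be the first digit of $U^iy$. Then
$$\varphi^n(t^{-x}y)=cz\,v^h\,t^{-x}y,\qquad h=\frac1N\Big(\sum_{i=1}^nk_iq^{n-i}-x(q^n-1)\Big),$$
where $c\in k^{\times}$ depends only on the $U$-orbit of $\chi$. So $V(M)$ is induced from a tame character of the unramified extension of degree $n$ (cf. \cite{ber}, \cite{ps}). On inertia this character is the $(-h)$-th power of a fundamental character of level $n$, and its value on a fixed Frobenius runs once through $k^{\times}$ as $z$ does. By uniqueness of $q$-adic expansions, $\chi\mapsto h$ is a bijection onto the classes modulo $q^n-1$ not divisible by $(q^n-1)/N$. Replacing $y$ by $Uy$ multiplies $h$ by $q$. Hence $M$ is simple if and only if the orbit of $h$ has $n$ elements, that is, if and only if $V(M)$ is irreducible, and each irreducible representation arises exactly once. In characteristic $0$ we have used that irreducible representations are tame and that $F$ and $F_{\infty}$ have the same tame Galois group.\ende

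\section{Chains}
\label{chain}

{\bf Definition:} A {\it chain} $Y$ of length $d$ consists of finite dimensional graded vector spaces $Y_1,\ldots,Y_n$, graded $k((t))$-linear isomorphisms $R_j:Y_{j+1}((t))\to Y_j((t))$ for $1\le j\le d$, called the {\it steps}, and a graded isomorphism $\Omega:Y_1\to Y_n$. A morphism $Y\to Y'$ is a family of graded $k$-linear maps $f_i:Y_i\to Y'_i$ with
$$R'_jf_{j+1}R_j^{-1}\equiv f_j,\qquad f_n\Omega=\Omega'f_1.$$

Replacing $R_j$ by $gR_j$, with $g\equiv1$ graded, gives a chain isomorphic to $Y$ by the identity maps. We make such replacements freely. For a subspace $K\subset Y_{j+1}$ let $R_j^{\flat}K\subset Y_j$ be the reduction modulo $t$ of $R_jK((t))\cap Y_j[[t]]$. It has the same dimension as $K$.

\begin{lem}\label{abel} (a) Chains form an abelian category, and each functor $Y\mapsto Y_i$ is exact and faithful.

(b) Graded subspaces $K_i\subset Y_i$ form a subchain if and only if $K_n\subset\Omega K_1$ and $K_j\subset R_j^{\flat}K_{j+1}$ for all $j$. These inclusions are then equalities.
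\end{lem}

\pf (a) For a morphism $f$, the matrix $R'_jf_{j+1}R_j^{-1}$ has the rank of $f_{j+1}$ and reduces to $f_j$. So ${\rm rk}\,f_1\le\cdots\le{\rm rk}\,f_n={\rm rk}\,f_1$. All these ranks agree, and the non-zero elementary divisors of the matrix are units. Hence there are $g,g'\equiv1$ with $g'R'_jf_{j+1}=f_jgR_j$, and we may replace $g,g'$ by their parts of degree $0$. After changing the steps, $f$ thus commutes with them. Kernel, image and cokernel then inherit steps and have the required properties.

(b) The inclusions are equalities for dimension reasons. Choose a graded $g\equiv1$ carrying $R_jK_{j+1}((t))\cap Y_j[[t]]$ onto $K_j[[t]]$, and restrict $gR_j$. The converse follows from the proof of (a).\ende

We say that $R_j$ has {\it slope} $\nu\in\{0,1\}$ if $v^{-\nu}R_j$ is an isomorphism $Y_{j+1}[[t]]\to Y_j[[t]]$. We then write $r_j$ for its value at $t=0$. Otherwise we call the step {\it impure}. Having a given slope passes to subquotients. A chain is {\it pure} if no step is impure. Pure chains with given slopes are equivalent to graded vector spaces with an automorphism, by $Y\mapsto(Y_1,r_1\cdots r_d\Omega)$. A simple pure chain is therefore one dimensional. Its {\it label} is the pair in ${\mathbb Z}/N\times k^{\times}$ formed by its degree and the scalar $r_1\cdots r_d\Omega$.

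For an $\HH$-module $M$ let $\Ch(M)$ be the chain with
$$Y_i=M\mbox{ graded by }\lambda_i,\qquad R_j=U^{j-1}RU^{1-j},\qquad\Omega=U^d=ZU^{-1}.$$
This is an exact functor. It also makes sense for $n=1$, when there are no steps.\\

{\bf Definition:} A {\it weak morphism} is a graded $k$-linear map $f:M\to M'$ with $\Lambda'f\Lambda^{-1}\equiv f$.\\

In this case the maps $f_i=U^{i-1}fU^{1-i}$ satisfy $R'_if_{i+1}R_i^{-1}\equiv f_i$ for all $i\in{\mathbb Z}$. In particular $f_1,\ldots,f_n$ form a morphism $\Ch(M)\to\Ch(M')$.

\begin{lem}\label{loc} Let $f,g\in\Hom_k(M,M')$. Suppose that $g$ preserves $\lambda_2$ and that $R'gR^{-1}\equiv f$. Put $g^0=\sum_{\kappa}E_{\kappa}gE_{\kappa}$ and $g^+=\sum_{\kappa'>\kappa}E_{\kappa'}gE_{\kappa}$. Then $g^0$ preserves $\lambda_1,\lambda_2$ and commutes with $T$, and
$$g=g^0+g^+,\qquad f=g^0-Xg^+E_0\epsilon+\epsilon E_Ng^+X.$$
If $f$ preserves $\lambda_2$, then $f=g^0$.
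\end{lem}

\pf Clearly $g^0$ preserves $\lambda_1,\lambda_2$ and commutes with $\Delta$ and the $E_{\kappa}$. By (\ref{inv}),
$$XgX+Xgv\Delta^{-1}+\Delta gX+v\Delta g\Delta^{-1}=vf\quad\mbox{modulo }t^{N+1}.$$
The first term is constant in $t$, preserves $\lambda_1$ and is killed by $E_0$. The second and third have no component preserving $\lambda_2$. The fourth preserves $\lambda_2$, and up to units it is $\sum t^{N+\kappa'-\kappa}E_{\kappa'}gE_{\kappa}$. The components preserving $\lambda_2$ therefore give $E_{\kappa'}gE_{\kappa}=0$ for $\kappa'<\kappa$. The components carrying $(\lambda_1,\lambda_2)=(x,y)$ to $(y,x)$, with $x\ne y$, add up to $[X,g^0]v\Delta^{-1}$. This is a polynomial of degree $<N$, so $[X,g^0]=0$. The coefficient of $t^N$ gives the formula for $f$, and the last assertion follows.\ende

For the functor of \cite{gk2}, the counterpart of the next statement is the main theorem of that paper.

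\begin{pro}\label{ss} A weak morphism $f:M\to M'$ between supersingular modules is $\HH$-linear.
\end{pro}

\pf Conjugating Lemma \ref{loc} by powers of $U$, write $f_{i+1}=g_i^0+g_i^+$ for $i\in{\mathbb Z}$. Let ${\mathcal N}\subset\Hom_k(M,M')$ be the $\HH_{\rm aff}$-bimodule generated by the $g_i^+$. Modulo ${\mathcal N}$ all $f_i$ and $g_i^0$ coincide, and hence commute with $\HH_{\rm aff}$. So it suffices to show ${\mathcal N}=0$.

Otherwise there are supersingular characters $\chi,\chi'$, with digits $\kappa_i,\kappa'_i$, and a linear form $\pi\ne0$ on ${\mathcal N}$ with $\pi(h'xh)=\chi'(h')\pi(x)\chi(h)$. Characters kill $X$ and its conjugates, so $\pi(f_i-g_i^0)=0$. Also $\pi(g_i^+)=0$ unless $\kappa'_i>\kappa_i$. Choose $i$ with $\pi(g_i^+)\ne0$, and let $j>i$ be minimal with $\kappa'_j>\kappa_j$. Then $\pi(f_{i+1}-g_j^0)=0$.

Put $e=E_{i,\kappa_i}$ and $e'=E_{j,\kappa_j}$. On both, $\chi$ takes the value $1$ and $\chi'$ the value $0$. The function $\partial(h)=\pi([h,f_{i+1}])$ on $\HH_{\rm aff}$ satisfies
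$$\partial(e)=-\pi(g_i^+)\ne0,\qquad\partial(e')=0,\qquad\partial(hh')=\chi'(h)\partial(h')+\partial(h)\chi(h').$$
So the value of $\partial$ on a word in $e,e'$ is its value on the first letter. Hence $ee'\ne e'e$ and $ee'e\ne e'ee'$. But $\kappa_i,\kappa_j<N$, so each of $e,e'$ is a sum of $e_{\lambda}$'s or is some $E_{l,0}$. Two such elements commute or satisfy the braid relation, unless $n=2$ and $\{e,e'\}=\{E_{1,0},E_{2,0}\}$. In that case all digits of $\chi$ are $0$, which is excluded.\ende

\section{Chains of induced modules}
\label{ind}

\subsection{An exact sequence}

Let $n=a+b$. Put ${\mathcal A}=\HH_a[Z^{\pm1}]$ and ${\mathcal B}=\HH_b[Z^{\pm1}]$, where $Z$ is a new central variable. It acts on $\HH_a\otimes\HH_b$-modules as $U_1^aU_2^b$. Let $J\subset\{1,\ldots,d\}$.

If $|J|=a-1$ and $L$ is an ${\mathcal A}$-module, we define a chain $A_J(L)$ of length $d$ by spreading out $\Ch(L)$. All its spaces are $L$. The steps of $\Ch(L)$ are placed, in their order, at the indices $j\in J$. The other steps are the identity, and $\Omega=ZU_1^{-1}$. The $i$-th space is graded by $\lambda_l$, where $l-1$ is the number of elements $j<i$ of $J$.

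If $|J|=a$ and $L$ is a ${\mathcal B}$-module, we define $B_J(L)$ in the same way, but we place the steps of $\Ch(L)$ at the indices $j\notin J$. The steps at $j\in J$ are multiplication by $v$, and $\Omega=ZU_2^{-1}$.

Let $M=I(M_0)$. In $\Ch(M)_i$ we identify $[w]\otimes M_0$ with $A_J(M_0)_i$ if $w_i=1$, and with $B_J(M_0)_i$ if $w_i=2$. Here $J$ is the set of places of the letter $1$ in the word obtained from $w$ by deleting $w_i$. For $x,y\in{\mathbb Z}/N$ put
$$\xi(x,x)=-\epsilon(x,x),\qquad\xi(x,y)=\epsilon(x,y)t^{\kappa}\quad\mbox{if }y-x=\kappa,\ 0<\kappa<N.$$
Thus $\xi(x,y)$ is a non-zero monomial of degree $<N$. If $|J|=a$ and $j\in J$, let $\xi$ be the operator on $M_0((t))$ which multiplies by $\xi(x,y)$ the vectors having degree $x$ in $A_{J-\{j\}}(M_0)_j$ and degree $y$ in $B_J(M_0)_j$. At the indices $j$ and $j+1$ we regard it as a map from $B_J(M_0)$ to $A_{J-\{j\}}(M_0)$. Let $\xi_j$ be the sum of these maps over all $J\ni j$.

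\begin{lem}\label{tri} Put $A=\bigoplus_JA_J(M_0)$ and $B=\bigoplus_JB_J(M_0)$. The $j$-th step of $\Ch(M)$ may be taken to be
$$(1-\xi_j(0))\,(R_j^A\oplus R_j^B)\,(1+\xi_j),$$
and $\Omega=\Omega^A\oplus\Omega^B$. In particular there is an exact sequence $0\to A\to\Ch(M)\to B\to0$.
\end{lem}

\pf The claim is clear for $\Omega$, and for the words with $w_j=w_{j+1}$. Let $y$ be a weight vector in a summand with $(w_j,w_{j+1})=(2,1)$, and put $y'=T_jy$. The definition of $R$, the quadratic relation and (\ref{eps}) give
$$R_jy\equiv y',\qquad R_jy'=\xi y',\qquad R_j(y'-\xi y)=v(y-\xi(0)y').$$
The stated product sends $y$ to $y'$ and $y'-\xi y$ to $v(y-\xi(0)y')$. So it differs from $R_j$ by a left factor $\equiv1$.\ende

Let $\zeta$ be the value of $\zz$ on $Z$. If $\sigma_c=(x,z)$ is a character, we define its {\it label} to be $(x,\zeta/z)$. Two characters occurring in the same $\zz$ are equal if and only if they have the same label.

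\begin{lem}\label{pos} Let $M\in\Mod(\zz)$, and let $C$ be a simple subquotient of $\Ch(M)$. There is a unique $c$, called the {\rm position} of $C$, such that $C$ has $n_1+\cdots+n_{c-1}$ steps of slope $1$, has $n_{c+1}+\cdots+n_r$ steps of slope $0$, and has $n_c-1$ impure steps. If $n_c=1$, then $C$ has the label of $\sigma_c$.
\end{lem}

\pf By exactness we may take $M=I(\sigma_1\otimes\cdots\otimes\sigma_r)$. If $U_2^b$ acts on $M_2$ by a scalar, then $A_J(M_1\otimes M_2)$ is a sum of copies of $\Ch(M_1)$, with $b$ steps of slope $0$ inserted and with $\Omega$ multiplied by this scalar. The same holds for $B_J$, with $a$ steps of slope $1$. So Lemma \ref{tri} and induction reduce us to $r=1$. The case $n=1$ is trivial.

Let $M$ be simple supersingular with $n\ge2$. Then $\HH_{\rm aff}$ acts diagonally. The exponents of $t$ in each $R_j$ run through all digits of a supersingular character, so each step is impure. It remains to see that $\Ch(M)$ is simple. Let $K$ be a subchain. Then $K_j=R_j^{\flat}K_{j+1}$ is stable under the $E_{j,\kappa}$, and under every element of $\HH_{\rm aff}$ which stabilizes $K_{j+1}$. Since $K_n=U^{-1}K_1$, the stabilizer of $K_1$ in $\HH_{\rm aff}$ is preserved by $h\mapsto U^{-1}hU$. It contains the $E_{1,\kappa}$ and the functions of $\lambda_1$, so it is all of $\HH_{\rm aff}$. Hence all $K_i$ coincide and form an $\HH$-submodule.\ende

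\subsection{A linear system}

Let $M=I(M_0)$ and $M'=I(M'_0)$ be induced from the same $\HH_a\otimes\HH_b$, and let $f:\Ch(M)\to\Ch(M')$ be a morphism. Since $a+b>d$, for any summands of $A$ and $B'$ there is a step which has slope $0$ in the first and slope $1$ in the second. So $\Hom(A,B')=0$. Thus $f$ consists of morphisms $\alpha:A\to A'$ and $\delta:B\to B'$, and of graded maps $\beta_i:B_i\to A'_i$ compatible with $\Omega$. By Lemma \ref{tri} they satisfy
\begin{gather}R_j^{A'}\,(\beta_{j+1}+\xi'_j\delta_{j+1}-\alpha_{j+1}\xi_j)\,(R_j^B)^{-1}\equiv\beta_j+\xi'_j(0)\delta_j-\alpha_j\xi_j(0).\label{off}\end{gather}
Take the component of (\ref{off}) from $B_J(M_0)$ to $A_{J'}(M'_0)$. For $j\in J-J'$ the left hand side is $v^{-1}$ times a polynomial of degree $<N$, so it vanishes. Therefore, for these components,
\begin{gather}\beta_{j+1}=\alpha_{j+1}\xi-\xi\delta_{j+1}\qquad\mbox{and}\qquad\beta_j=\beta_{j+1}\qquad(j\in J-J').\label{wall}\end{gather}
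For the second equation, put $t=0$ in the first and use $\alpha_j=\alpha_{j+1}$, $\delta_j=\delta_{j+1}$ on the components in question.

We now formalize these equations. Fix $J,J'\subset\{1,\ldots,d\}$ with $|J|=a$. Let $Y$ be a chain on which ${\mathcal A}$ acts by endomorphisms, with $Y_j=Y_{j+1}$ and $R_j=v$ for $j\in J$. Let $Y'$ be a chain with $Y'_j=Y'_{j+1}$ and $R'_j=1$ for $j\notin J'$. We allow two cases:

(I) $|J'|=a-1$, and ${\mathcal B}$ acts on $Y'$ by endomorphisms.

(II) $J'=J$. In this case we read $k$ for ${\mathcal B}$, and $0$ for all $\delta^j$ below.\\

{\bf Definition:} A {\it solution} for $(Y,Y')$ consists of graded maps $\beta_i:Y_i\to Y'_i$ with $\beta_n\Omega=\Omega'\beta_1$, and of morphisms
$$\alpha^j:A_{J-\{j\}}(Y_j)\to Y'\quad(j\in J\cap J'),\qquad\delta^j:Y\to B_{J'\cup\{j\}}(Y'_j)\quad(j\notin J\cup J'),$$
such that
\begin{align}v^{-1}R'_j(\beta_{j+1}-\alpha^j_{j+1}\xi)&\equiv\beta_j-\alpha^j_j\xi(0)&&(j\in J\cap J'),\label{s1}\\
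(\beta_{j+1}+\xi\delta^j_{j+1})R_j^{-1}&\equiv\beta_j+\xi(0)\delta^j_j&&(j\notin J\cup J'),\label{s2}\\
\beta_{j+1}&=\beta_j&&(j\in J-J'),\label{s3}\\
R'_j\beta_{j+1}R_j^{-1}&\equiv\beta_j&&(j\in J'-J).\label{s4}\end{align}
Here $\xi$ is formed as before from the two gradings of $Y_j$, resp. of $Y'_j$.\\

By (\ref{off}) and (\ref{wall}), the components of $f$ give a solution for each pair $(B_J(M_0),A_{J'}(M'_0))$.

\begin{lem}\label{van} If $\beta_{j+1}=0$ in one of the equations (\ref{s1})--(\ref{s4}), then $\beta_j=0$, and the morphism $\alpha^j$ or $\delta^j$ occurring in it is $0$. Hence a solution vanishes as soon as one $\beta_i$ does.
\end{lem}

\pf We have $v\xi^{-1}\equiv0$. In (\ref{s1}), $v^{-1}R'_j\alpha^j_{j+1}\xi$ has no pole. Hence $R'_j\alpha^j_{j+1}\equiv0$, that is, $\alpha^j_j=0$. So $\alpha^j=0$ by Lemma \ref{abel}, and then $\beta_j=0$. In (\ref{s2}) we get $v\delta^j_{j+1}R_j^{-1}\equiv0$, that is, $\delta^j_j=0$, and we conclude in the same way. The other two cases are clear.\ende

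\begin{pro}\label{key} Suppose that $J'\subset J$ and that $(Y,Y')$ has a non-zero solution. After replacing $Y$ and $Y'$ by suitable subquotients, which are simple as chains with an action of ${\mathcal A}$, resp. ${\mathcal B}$, there still is a non-zero solution. For these we have:

(a) $Y$ and $Y'$ are pure, and all their simple subquotients, as chains, have one and the same label.

(b) For $j\in J'$, the step $R'_j$ has slope $0$ if and only if $\alpha^j\ne0$.

(c) For $j\notin J$, the step $R_j$ has slope $1$ if and only if $\delta^j\ne0$.
\end{pro}

\pf The equations are natural in $Y$ and $Y'$, and they are unchanged if a step is multiplied on the left by $g\equiv1$. The functors $A_J$ and $B_J$ are exact. So, given a stable subchain of $Y'$, a non-zero solution either has non-zero image in the quotient or is a solution for the subchain. The corresponding statement holds for $Y$. This gives the reduction to simple $Y$ and $Y'$. By Lemma \ref{van} no $\beta_i$ is zero.

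{\it Step 1: The chain $Y'$.} Let $j\in J'$. If $\alpha^j\ne0$, then the images of its translates under ${\mathcal B}$ generate $Y'$, so $R'_j$ has slope $0$. By (\ref{s1}), the polynomial $\beta_{j+1}-\alpha^j_{j+1}\xi$ of degree $<N$ is then divisible by $v$, hence zero. It follows that
\begin{gather}\beta_j=\alpha^j_j\xi(0)=r'_j\alpha^j_{j+1}\xi(0)=r'_j\beta_{j+1}.\label{c0}\end{gather}
If $\alpha^j=0$, then (\ref{s1}) reads
\begin{gather}v^{-1}R'_j\beta_{j+1}\equiv\beta_j.\label{c1}\end{gather}
Both formulae remain true if $\beta$ is composed with an element of ${\mathcal B}$.

Let $K_i\subset Y'_i$ be the ${\mathcal B}$-submodule generated by the image of $\beta_i$. It is graded, and $K_n=\Omega'K_1$. We claim that $K_j\subset R'^{\flat}_jK_{j+1}$ for all $j$. For $j\in J'$ this follows from (\ref{c0}) or (\ref{c1}), and for $j\in J-J'$ from (\ref{s3}). For $j\notin J$, project (\ref{s2}) to $Y'_j/K_{j+1}$ and apply Lemma \ref{van}; this gives $K_j\subset K_{j+1}$. By Lemma \ref{abel} the $K_i$ form a non-zero stable subchain, so $K_i=Y'_i$. In the case of (\ref{c1}), the map $v^{-1}R'_j$ therefore has no pole and is surjective at $t=0$, so $R'_j$ has slope $1$. We have proved (b), the purity of $Y'$, and $\beta_j=r'_j\beta_{j+1}$ for $j\in J'$.

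{\it Step 2: The chain $Y$.} Pass to the dual spaces, with steps $v\cdot{}^{\rm t}R_j^{-1}$, and transpose all maps. This interchanges the two slopes, the roles of $Y$ and $Y'$, and the equations (\ref{s1}) and (\ref{s2}), with $\alpha^j$ corresponding to $-{}^{\rm t}\delta^j$. The argument of Step 1, with ${\mathcal A}^{\rm op}$ in place of ${\mathcal B}$, now proves (c), the purity of $Y$, and $\beta_jr_j=\beta_{j+1}$ for $j\notin J$.

Altogether $\beta_jr_j=r'_j\beta_{j+1}$ for all $j$. So the graded map $\beta_1\ne0$ intertwines $r_1\cdots r_d\Omega$ with $r'_1\cdots r'_d\Omega'$, and $Y$ and $Y'$ share a label. The decomposition of a pure chain according to labels is stable under its endomorphisms. By simplicity only one label occurs in $Y$, and only one in $Y'$. This proves (a).\ende

\subsection{Simple quotients}

\begin{pro}\label{cos} Let $M\in\Mod(\zz)$. The position of any simple quotient $C$ of $\Ch(M)$ lies in the last run of $\zz$.
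\end{pro}

\pf Suppose not. Let $a$ be the cut at the end of the run containing the position of $C$, and write $M=I(M_0)$ by Proposition \ref{cut}. As $C$ has fewer than $a$ steps of slope $1$, it is not a quotient of $B$. So some $A_{J_0}(M_0)\to C$ is surjective, and we may take the steps of $C$ outside $J_0$ to be identities. Choose $J\supset J_0$ with $|J|=a$.

Let $\beta_i$ be the restriction of $\Ch(M)_i\to C_i$ to $B_J(M_0)_i$. For $j\in J$ let $\alpha^j$ be the restriction to $A_{J-\{j\}}(M_0)$. By Lemma \ref{tri} these form a solution for $(B_J(M_0),C)$ in case (II), and it is not zero. By Proposition \ref{key}, $C$ is pure, and $B_J(M_0)$ has a simple pure subquotient with the same label whose steps outside $J$ all have slope $0$. By Lemma \ref{pos}, the factor directly after the cut is then a character with the label of $C$. The same lemma shows that the run before the cut consists of characters with this label. This contradicts the definition of a cut.\ende

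\section{Weak morphisms}
\label{weak}

\begin{satz}\label{lin} Let $M\in\Mod(\zz)$ and $M'\in\Mod(\zz')$ with $m(\zz)=m(\zz')=m<n$. Then every weak morphism $f:M\to M'$ is $\HH$-linear.
\end{satz}

\pf We may assume $f\ne0$.

{\it Step 1: A common cut.} Let $C$ be a simple quotient of the image of $\Ch(M)\to\Ch(M')$. By Proposition \ref{cos} its position in $\zz$ lies in the last run. We apply Lemma \ref{pos} to both modules.

If $n_r\ge2$, then $C$ has $n_r-1$ impure steps and no step of slope $0$. So the last factor of $\zz'$ also has size $n_r$. If $n_r=n$ we are done by Proposition \ref{ss}.

If $n_r=1$, then $C$ is pure and has fewer than $m$ steps of slope $0$. So the last runs of $\zz$ and $\zz'$ both consist of $m$ characters, all with the label $\ell$ of $C$.

In all remaining cases $\zz$ and $\zz'$ thus have the same last cut $a$. Write $M=I(M_0)$ and $M'=I(M'_0)$ accordingly, and decompose the morphism of chains into $\alpha,\beta,\delta$ as in (\ref{off}). We say that a component from a summand with index $J$ to a summand with index $J'$ has {\it distance} $|J-J'|$. All components of $\beta$ have distance $\ge1$.

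{\it Step 2: The components of $\beta$ of distance $1$ vanish.} Otherwise Proposition \ref{key} applies to some pair $(B_J(M_0),A_{J'}(M'_0))$ with $J'\subset J$. It gives pure subquotients $Y$, $Y'$ and a non-zero solution for them. The purity of $Y$ forces $n_r=1$, and the common label of $Y$ and $Y'$ is then $\ell$.

Suppose that $\alpha^j=0$ for all $j\in J'$. Then $Y'$ has $a-1$ steps of slope $1$. So the factor of $\zz'$ directly before the cut is a character with label $\ell$. This is impossible, since $a$ is a cut of $\zz'$.

Suppose that $\alpha^j\ne0$ for some $j\in J'$. Then $A_{J-\{j\}}(Y_j)$ has a simple pure quotient with label $\ell$. The $\HH_a$-module $Y_j$ is a subquotient of $M_0$, so it lies in $\Mod(\zz_1)$. By Schur's lemma $Z$ and $U_1^a$ act on it by scalars. Hence our quotient comes from a simple quotient of $\Ch(Y_j)$, whose position lies in the last run of $\zz_1$ by Proposition \ref{cos}. So the factor of $\zz$ directly before the cut is a character with label $\ell$. This is impossible as well.

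{\it Step 3: All components of positive distance vanish.} Suppose that the components of $\beta$ of distance $D\ge1$ vanish. A component of $\alpha$ from $A_{J''}$ to $A_{J'}$ of distance $D$ occurs as $\alpha^j$ in the solution for $(B_{J''\cup\{j\}},A_{J'})$, for any $j\in J'-J''$. A component of $\delta$ from $B_J$ to $B_{J''}$ of distance $D$ occurs as $\delta^j$ in the solution for $(B_J,A_{J''-\{j\}})$, for any $j\in J''-J$. Both pairs have distance $D$, so these components vanish by Lemma \ref{van}. Now (\ref{wall}) shows that a component of $\beta$ of distance $D+1$ vanishes at one index, and hence at all indices. We conclude by induction.

{\it Step 4: The morphism of chains is constant.} We are left with diagonal components, which we denote by $\alpha^J$ and $\delta^J$. For $|J|=a$ and $j\in J$, formula (\ref{wall}) gives $\alpha^{J-\{j\}}_{j+1}\xi=\xi\delta^J_{j+1}$. Compare the coefficients of the powers of $t$. They show that $\alpha^{J-\{j\}}_{j+1}$ preserves the difference of the two gradings which define $\xi$. It preserves one of them, hence both, and so it commutes with $\xi$. Therefore
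\begin{gather}\alpha^{J-\{j\}}_j=\alpha^{J-\{j\}}_{j+1}=\delta^J_{j+1}=\delta^J_j.\label{glue}\end{gather}
Put $J_1=\{1,\ldots,a\}$, $J_0=J_1-\{a\}$ and $h=\delta_1^{J_1}\in\Hom_k(M_0,M'_0)$. From (\ref{glue}) we get successively
$$h=\alpha_{j+1}^{J_1-\{j\}}\quad(1\le j\le a),\qquad h=\alpha^{J_0}_{j+1}=\delta_{j+1}^{J_0\cup\{j\}}\quad(a\le j\le d).$$
These maps are graded, so $h$ preserves all coordinates of the weights of both factors. For $j<a$, the step $j+1$ of $A_{J_1-\{j\}}$ is the step $R_j$ of the first factor. For $a\le j<d$, the step $j+1$ of $B_{J_0\cup\{j\}}$ is the step $R_{j-a+1}$ of the second factor. By the last assertion of Lemma \ref{loc}, $h$ thus commutes with $T_1,\ldots,T_{a-1}\in\HH_a$ and with $T_1,\ldots,T_{b-1}\in\HH_b$. Hence it commutes with all steps of all $A_J$ and $B_J$.

It follows that $\alpha^{J_0}$ and $\delta^{J_0\cup\{d\}}$, which equal $h$ at the index $n$, equal $h$ at every index. So $h$ also commutes with $\Omega^A$ and $\Omega^B$. The families $\alpha^J-h$ and $\delta^J-h$ are therefore morphisms. They satisfy (\ref{glue}), and one of them is zero. The inclusion graph on the subsets of $\{1,\ldots,d\}$ with $a-1$ or $a$ elements is connected. By Lemma \ref{abel}(a) they all vanish.

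Thus every $f_i$, $1\le i\le n$, is the map which is $h$ on each $[w]\otimes M_0$. This map preserves the weights and commutes with $T$. Finally $f_2=f_1$ says that it commutes with $U$.\ende

\section{Full faithfulness}
\label{full}

\begin{lem}\label{ser} Let $g,g'\equiv1$, and let $f=\sum_if_{(i)}t^i\in\Hom_k(M,M')((t))$ satisfy $f(t)\,g\Lambda=g'\Lambda'f(t^q)$.

(a) We have $f_{(i)}=0$ for $i<-1$. Moreover $f_{(-1)}\Lambda^{-1}\equiv\Psi'f_{(-1)}$ and $f_{(-1)}=\Psi'f_{(-1)}\Phi$.

(b) If $f_{(-1)}=0$, then $\Lambda'f_{(0)}\Lambda^{-1}\equiv f_{(0)}$.

(c) The map $f\mapsto f_{(1)}$ is a bijection from the set of such $f$ with $f\equiv0$ onto the set of $x\in\Hom_k(M,M')$ with $x=\Phi'x\Psi$.
\end{lem}

\pf By (\ref{inv}), $\Lambda^{-1}$ has a pole of order at most $N=q-1$. If $f$ has valuation $\nu$, then $f(t^q)=(g'\Lambda')^{-1}f(t)g\Lambda$ gives $q\nu\ge\nu-N$, so $\nu\ge-1$. Now evaluate
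$$v(g'\Lambda')^{-1}\cdot tf(t)=t^qf(t^q)\,(g\Lambda)^{-1}$$
at $t=0$. This gives the congruence in (a), and multiplication by $\Lambda$ gives the equality. Next, $f$ is a fixed point of the operator $f\mapsto g'\Lambda'f(t^q)(g\Lambda)^{-1}$, which carries series of valuation $\ge i$ to series of valuation $\ge qi-N$. This proves (b). The operator is $x\mapsto\Phi'x\Psi$ on the leading terms of series divisible by $t$, and it is a contraction on series divisible by $t^2$. This proves (c).\ende

We put
\begin{gather}{\mathcal R}(M,M')=\{x\in\Hom_k(M,M')\mbox{ of degree }-1\ |\ x=\Phi'x\Psi\}.\label{ray}\end{gather}

For a graded space $E$ and a graded automorphism $S$ of $E((t))$, let $[E,S]$ be the chain with all spaces $E$, all steps $S$, and $\Omega=1$. The maps $U^{1-i}$ define an isomorphism $\Ch(M)\cong[M,\Lambda]$.

\begin{lem}\label{eig} Let $M\in\Mod(\zz)$ and $\mu\in k^{\times}$. If $\Phi$ has the eigenvalue $\mu$ in degree $x$, then $\sigma_1$ is a character with label $(x,\mu^d)$. If $\Psi$ has the eigenvalue $\mu^{-1}$ in degree $x$, then $\sigma_r$ is a character with label $(x,\mu^d)$.
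\end{lem}

\pf An eigenvector of $\Phi$ gives an embedding $[k,\mu]\to[M,\Lambda]$. An eigenvector of the transpose of $\Psi$ gives a surjection $[M,\Lambda]\to[k,\mu v]$. Apply Lemma \ref{pos}.\ende

\begin{satz}\label{hom} Let $M\in\Mod(\zz)$ and $M'\in\Mod(\zz')$ with $m(\zz)=m(\zz')<n$. Then
$$\Hom_{\Gal_F}(V(M),V(M'))=\Hom_{\HH}(M,M')\oplus{\mathcal R}(M,M').$$
\end{satz}

\pf Let $f$ be a graded solution of (\ref{phi}). We first show that $f$ has no pole, using only $m(\zz)<n$. Let $E$ be the image of $f_{(-1)}$, graded as a quotient of $M$. Lemma \ref{ser}(a) gives $E\subset\Psi'E$, so $\Psi'$ restricts to an automorphism of $E$. The same lemma shows that $f_{(-1)}$ is a surjective morphism $[M,\Lambda]\to[E,(\Psi'|_E)^{-1}]$. If $E\ne0$, then $\Ch(M)$ has a simple quotient all of whose steps have slope $0$. By Lemma \ref{pos} and Proposition \ref{cos}, $\sigma_1$ is then a character in the last run. This means $m(\zz)=n$, which is excluded.

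So $f$ has no pole, and $f(0)$ is a weak morphism by Lemma \ref{ser}(b). By Theorem \ref{lin} it is $\HH$-linear, and hence itself a solution of (\ref{phi}). Apply Lemma \ref{ser}(c) to $f-f(0)$. Under the bijection there, graded solutions correspond to maps of degree $-1$.\ende

\begin{satz}\label{main} (a) $V$ is fully faithful on the sum of all blocks with $n_r\ge2$.

(b) $V$ is fully faithful on $\Mod(\zz)$ if and only if $\zz$ is neither of type {\rm (E1)} nor of type {\rm (E2)}.

(c) Suppose that $M$ and $M'$ have no component in a block of type {\rm (E1)}. If $V(M)\cong V(M')$, then $M\cong M'$. If $M$ is indecomposable, then so is $V(M)$.
\end{satz}

\pf Note that ${\mathcal R}(M,M')\ne0$ if and only if, for some $x$ and $\mu$, the operator $\Phi'$ has the eigenvalue $\mu$ in degree $x$ and $\Psi$ has the eigenvalue $\mu^{-1}$ in degree $x+1$.

(a) These blocks have $m(\zz)=1$, and $\Psi$ is nilpotent on them by Lemma \ref{eig}. Apply Theorem \ref{hom}.

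(b) The conditions are sufficient by Theorem \ref{hom} and Lemma \ref{eig}.

Let $\zz$ be of type (E2), and put $M=I(\sigma_1\otimes\cdots\otimes\sigma_r)$. First write $M=I(M_1\otimes\sigma_r)$. The operator $\Psi$ preserves the sum of the summands whose word begins with $1$, and it acts on the quotient $[2,1,\ldots,1]\otimes M_1$ as $U_1^{-1}$. So it has an eigenvalue $\mu^{-1}$ in degree $x+1$, with $\mu^d=\zeta/z$. Now write $M=I(\sigma_1\otimes M_2)$. The operator $\Phi$ acts on $[1,2,\ldots,2]\otimes M_2$ as $U_2$, and $U_2^d=\zeta/z$. Either $d=1$, or $M_2=I(M_3\otimes\sigma_r)$ is a sum of $d$ subspaces permuted cyclically by $U_2$. In both cases every $d$-th root of $\zeta/z$ is an eigenvalue of $\Phi$ in degree $x$. Hence ${\mathcal R}(M,M)\ne0$. By Lemma \ref{ser}(c), $V(M)$ has an endomorphism which does not come from $M$.

Let $\zz$ be of type (E1), with all $\sigma_c=\chi=(x,z)$, and put $\eta=-(-1)^x$. Let ${\rm St}_n$ be the one dimensional module of weight $(x,\ldots,x)$ with $T=\eta$ and $U=\eta^{n-1}z$, so that ${\rm St}_1=\chi$. Let $y_i$ be the basis vector of $M'=I(\chi\otimes{\rm St}_d)$ whose word has its letter $1$ at the place $i$. Then $y_i\mapsto\eta^i$ is a surjection $M'\to{\rm St}_n$, so by induction both modules lie in $\Mod(\zz)$. On ${\rm St}_n$ we have $\Lambda=\eta^nz$, and in $M'$ we have $\Phi'y_1=\eta^nzy_1$. Starting from $y_1$, the iteration $y(t)\mapsto(\eta^nz)^{-1}\Lambda'y(t^q)$ therefore converges to a morphism $V({\rm St}_n)\to V(M')$ with constant term $1\mapsto y_1$. The line $ky_1$ is not stable under $U$, so this morphism does not come from an $\HH$-linear map.

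(c) Let $M$ be indecomposable. By Theorem \ref{hom} and Lemma \ref{ser}(c), the ring homomorphism ${\rm End}(V(M))\to{\rm End}(M)$, $f\mapsto f(0)$, is surjective with kernel of square zero. So ${\rm End}(V(M))$ is local and $V(M)$ is indecomposable.

By the Krull-Schmidt theorem we may now assume $M\in\Mod(\zz)$ and $M'\in\Mod(\zz')$. An isomorphism $V(M)\cong V(M')$ and its inverse have no pole, by the proof of Theorem \ref{hom}. So there is a bijective weak morphism $M\to M'$, and $\Ch(M)\cong\Ch(M')$. By Theorem \ref{lin} it remains to show that $m=m(\zz)$ equals $m'=m(\zz')$.

Suppose $m<m'$. Then the last run of $\zz'$ consists of characters, with label $\ell$ say. By Proposition \ref{cos} the last run of $\zz$ also consists of characters with label $\ell$. Apply Lemma \ref{tri} at the last cuts of $\zz$ and $\zz'$. The simple subquotients with at least $n-m'$ steps of slope $1$ are those of $B'$. They are pure with label $\ell$, and they make up the fraction $m'/n$ of the dimension. As $B$ makes up only the fraction $m/n$, one of them occurs in $A$. So a simple subquotient of $A$ of maximal position is pure with label $\ell$. By Proposition \ref{cos} for $\zz_1$, this position lies in the run directly before the last cut of $\zz$. This contradicts the definition of a cut.\ende

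\section{The case ${\rm GL}_{d+1}({\mathbb Q}_p)$}
\label{gl}

Let $F={\mathbb Q}_p$ and $\varpi=p$. Let ${\mathfrak o}$ be the ring of integers of a finite extension of ${\mathbb Q}_p$, with uniformizer $\pi$ and residue field $k_0\subset k$. Let ${\bf D}(M)={\bf D}(\Theta_*{\mathcal V}_M)$ be the functor of \cite{gk1} section 8, for the first of the two choices made there: $\phi=su$ and $\tau(x)={\rm diag}(1,\ldots,1,x^{-1})$. It is an exact, contravariant, ${\mathfrak o}$-linear functor from Hecke modules of finite length over ${\mathfrak o}$ to \'etale $(\varphi,\Gamma)$-modules (\cite{gk1} Theorem 7.5), and hence to $\Gal_{{\mathbb Q}_p}$-representations.

\begin{satz}\label{qp} ${\bf D}$ is fully faithful and preserves lengths on the category of Hecke modules of finite length over ${\mathfrak o}$ all of whose simple subquotients, after extension of scalars to $k$, lie in the sum of the blocks with $n_r\ge2$.
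\end{satz}

\pf {\it Step 1: The Frobenius matrix.} Suppose $\pi M=0$. Let $\nu=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let ${\mathfrak N}_0\cong{\mathbb Z}_p$ be the closed subgroup which it generates. Choose a uniformizer $t$ of ${\mathbb F}_p[[{\mathfrak N}_0]]$ which is congruent to $[\nu]-1$ modulo $t^2$ and on which ${\mathbb F}_p^{\times}\subset\Gamma$ acts by scalar multiplication. Then $\varphi(t)=t^p$, and $[\nu]^x=\sum_{i<p}(xt)^i/i!$ modulo $t^p$.

We recall the following from \cite{gk1} (Theorem 4.3, Proposition 5.1, sections 7 and 8). The torsion $k_0[[t]]$-module $Q=H_0(\overline{\mathfrak X}_+,\Theta_*{\mathcal V}_M)$ carries semilinear actions of $\varphi$ and $\Gamma$. The kernel of $t$ on $Q$ is $M$, and it generates $Q$ over $k_0[[t]][\varphi]$. We have ${\bf D}(M)=Q^*[1/t]$, with $\psi$ adjoint to $\varphi$. The group $\Gamma$ acts on $M$ through $\tau$, that is, by $x^{\lambda_1}$. The value of the coefficient system at the first vertex is a subspace of $Q$ containing $M$, on which the lower right ${\rm GL}_2({\mathbb F}_p)$ acts. For $y\in M$ we have
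$$\varphi(y)=sUy,\qquad Ty=\sum_{x\in{\mathbb F}_p}\nu^xsy.$$

Let $y$ have weight $\lambda$, and let $e\in[0,N-1]$ represent $\lambda_1-\lambda_2$. For $x\ne0$ we have $s\nu^xs=\nu^{1/x}\,s\,{\rm diag}(x,-1/x)\,\nu^{1/x}$. Hence
$$y=sTy-(-1)^{\lambda_1}\sum_{x\in{\mathbb F}_p^{\times}}x^{-e}\nu^xsy=sTy+(-1)^{\lambda_1}\left\{\begin{array}{ll}(t^e/e!)\,sy&\mbox{if }e>0,\\(1-v)\,sy&\mbox{if }e=0.\end{array}\right.$$
Take $\epsilon(\lambda_1,\lambda_2)=(-1)^{\lambda_1}e!$. This satisfies (\ref{eps}), because $e!\,(N-e)!=(-1)^{e+1}$ in ${\mathbb F}_p$. Comparing with (\ref{inv}), we find a polynomial $\rho=\sum_i\rho_it^i$ with coefficients in the Hecke algebra such that
\begin{gather}y=\sum_it^i\varphi(\rho_iy)\quad\mbox{for all }y\in M,\qquad\rho=v\Lambda^{-1}(1-vE_N).\label{rho}\end{gather}
By Lemma \ref{eig}, $\rho_0=\Psi$ is nilpotent on $M$. By (\ref{rho}) we have $y-\varphi^j(\Psi^jy)\in tQ$ for all $j$. So $M\subset tQ$, and therefore $Q=tQ$. We may thus identify $Q$ with $M((t))/tM[[t]]$, by an isomorphism which is the identity on $M$. In particular ${\bf D}(M)$ is the continuous dual of $M((t))=\varprojlim_tQ$ and has rank $\dim M$. The operators $\varphi$ and $\Gamma$ lift uniquely to semilinear operators on $M((t))$. Write $\varphi(y(t))=\Pi(t)y(t^p)$. Then (\ref{rho}) says $\Pi\rho\equiv1$, so
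$$v\Pi=g\Lambda\quad\mbox{with }g\equiv1.$$

{\it Step 2: Modules killed by $\pi$.} A morphism ${\bf D}(M')\to{\bf D}(M)$ commutes with $\psi$ and $\Gamma$. Its transpose is therefore a $\Gamma$-equivariant $f$ as in Lemma \ref{ser}. As $\Psi$ and $\Psi'$ are nilpotent, $f$ has no pole and is determined by $f(0)$. The map $f(0)$ is graded by $\Gamma$-equivariance, so it is a weak morphism. By Theorem \ref{lin}, applied over $k$ to each pair of blocks, it is Hecke linear. The transpose of ${\bf D}(f(0))$ has the same constant term as $f$, hence equals $f$. So ${\bf D}$ is fully faithful on the modules of our category which are killed by $\pi$.

{\it Step 3: D\'evissage.} By exactness and Step 1, ${\bf D}$ preserves lengths, and so it is faithful. Let $M$ be an extension of two simple objects such that ${\bf D}(M)$ splits. Then $\pi$ kills ${\bf D}(M)$, hence $M$, and $M$ splits by Step 2. Thus, for pairs of simple objects, ${\bf D}$ is bijective on $\Hom$ and injective on ${\rm Ext}^1$. By the five lemma and induction on the lengths, both statements extend to all pairs of objects.\ende

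\end{document}
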